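\documentclass[fleqn,twoside]{article}
\usepackage{amsmath}

\title{Unavoidable creation of superheavy particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{{\cal N}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\maketitle

\begin{abstract}
A lower bound on the gravitational creation of scalars and fermions of mass $M$ is proved. It holds for every mass and every reheating history which obeys the null energy condition. At large $M$ it is attained in chaotic inflation with inflaton mass $m$. There the abundance falls as $M^3\exp[-\frac32(6\pi M/m)^{2/3}]$, more slowly than any exponential of $M$.
\end{abstract}

\section{Introduction}

A particle much heavier than the Hubble rate barely notices the expansion. Still, very few such particles are needed to make up the dark matter, and inflation does create a few \cite{KT,CKR}. How few? Does their number really fall exponentially with the mass? Can an unknown stage of reheating make it smaller still?

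\subsection{Exponential suppression}

In the review \cite{Tk} the Hubble rate $H$ of an inflationary universe is taken to be limited by the inflaton mass $m$, so that creation is cut off at $M>m$. The abundances shown there are numerical. They refer to the potential $V=m^2\phi^2/2$ and to three species: minimally coupled scalars, conformally coupled scalars and fermions.

Later work gave the cutoff an analytic form, see \cite{KL} for a review. A steepest descent estimate near the end of inflation gives $\exp(-cM/H)$ \cite{Chung}. Stokes line methods give similar laws in model backgrounds \cite{Li,HLL}, and the form $\exp(-2\pi M/H_e)$, with $H_e$ the rate at the end of inflation, is in current use \cite{SMM}. Inflaton oscillations evade the suppression when $H\ll M<m$ \cite{ENT,CKL}. Closest to the present work is Ref.~\cite{RVX}, where the Boltzmann factor with a running $H$ was obtained by steepest descent. These calculations are approximate and are made model by model.

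Rigorous lower bounds on Bogolyubov coefficients are scarce. Those of \cite{BV} compare the background with a solvable one. They require the difference to be smaller than the solvable amplitude, which here is exponentially small. Those of \cite{AS} follow from trace identities and concern gravitons in a contracting phase.

\subsection{Boltzmann factor against dilution}

The following argument is only a guide. Particles created $N$ e-folds before the end of inflation carry the factor $e^{-2\pi M/H(N)}$ and are diluted by $e^{-3N}$. Since $H$ was larger in the past, heavy particles gain from being created early. In chaotic inflation $N\simeq 3H^2/2m^2$, and the product of the two factors is largest at
\begin{equation}
H_*=\left(2\pi Mm^2/9\right)^{1/3}.
\label{Hstar}
\end{equation}
The exponent there grows only as $M^{2/3}$.

Two things stand between this argument and a proof. Amplitudes from different epochs interfere, so later expansion might undo the early creation. Also, the amplitude is exponentially small, while a realistic history is not known to be analytic, or even very smooth. Both difficulties are removed below by continuing in momentum instead of time.

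\subsection{Arranging for a proof}

Consider a flat Friedmann universe with scale factor $0<a<\infty$ and the following properties.
\begin{itemize}
\item[(i)] $H>0$ is continuously differentiable and does not increase. The last requirement is the null energy condition.
\item[(ii)] The universe starts by inflating: $\epsilon\equiv-\dot H/H^2\le\epsilon_0<1$ at small $a$.
\item[(iii)] It ends matter dominated: $Ha^{3/2}$ stays between two positive constants at large $a$.
\end{itemize}
Nothing else is assumed about reheating. Let $n_k$ be the final occupation number of a free field which starts in its vacuum, and let
\[
\N=\frac1{2\pi^2}\int_0^\infty k^2n_k\,dk
\]
be the comoving number density per degree of freedom. Three results will be proved, each for all three species.

1. For every $M$ the density $\N$ obeys the explicit lower bound (\ref{bound}). The bound contains no derivatives of $H$.

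2. For the slow roll histories defined in Sec.~\ref{sec:slow}, which include monomial and plateau models, as $M\to\infty$,
\begin{equation}
\N\ge(1-o(1))\,\N_0,\qquad
\N_0\equiv\frac{4M^3}{\pi^2e^3}\int_0^\infty a^2\,e^{-2\pi M/H}\,da .
\label{floor}
\end{equation}

3. For the inflationary solution of the model $V=m^2\phi^2/2$ equality holds:
\begin{equation}
\N=(1+o(1))\,\frac{4}{\pi^2e^3}\sqrt{\frac{2\pi}{3}}\;A^3M^3
\exp\left[-\frac32\left(\frac{6\pi M}{m}\right)^{2/3}\right].
\label{law}
\end{equation}
Here $A=\lim_{t\to-\infty}a\,(H/m)^{1/3}e^{3H^2/2m^2}$ only fixes the normalisation of $a$. In particular, the constant in Eq.~(\ref{floor}) cannot be improved.

\section{Unified bound on creation}

Modes of a scalar field $\chi$ and of a Dirac field $\psi=(\psi_1,\psi_2)$ obey
\begin{align}
&\frac{d}{dt}\left(a^D\dot\chi\right)+a^D\omega^2\chi=0,\qquad \omega^2=M^2+k^2/a^2,
\label{scalar}\\
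&i\dot\psi=\left(M\sigma_3+\frac ka\,\sigma_1\right)\psi .
\label{dirac}
\end{align}
We shall use the following conventions and facts.
\begin{itemize}
\item For minimal coupling $D=3$. For conformal coupling $D=1$, and $\chi$ is the field multiplied by $a$. For fermions we also set $D=1$.
\item In double signs the upper one refers to bosons. The letters $c,C$ denote positive constants independent of $M$ and $k$.
\item By (i) and (ii) the conformal time $\tau$ extends to $-\infty$, and both $a$ and $aH$ are $O(1/|\tau|)$ there. The vacuum is defined by
\[
a^{(D-1)/2}\chi\sim \frac{e^{-ik\tau}}{\sqrt{2k}},\qquad \psi\sim\frac{e^{-ik\tau}}{\sqrt2}\,(1,1),\qquad \tau\to-\infty .
\]
\item The second order equations for $a^{(D-1)/2}\chi$, $\psi_1$ and $\psi_2$ in conformal time have potentials $O(\tau^{-2})$. The vacuum modes are therefore Jost solutions. They are analytic for $\im k>0$ and continuous up to real $k\ne0$.
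\end{itemize}
At a finite time $t$ define
\begin{equation}
r=\frac{M\chi-i\dot\chi}{M\chi+i\dot\chi}\qquad\mbox{or}\qquad r=\frac{\psi_2}{\psi_1},
\qquad G_t=-\ln|r|^2 .
\end{equation}
For real $k$ and $t\to\infty$ we have $\omega\to M$, and $|r|$ tends to the ratio $|\beta/\alpha|$ of Bogolyubov coefficients. (The limit exists by Eq.~(\ref{transfer}) below.) Hence
\[
G_t\to G\equiv\ln(1/n_k\pm1).
\]
A lower bound on creation is an upper bound on $G$.

\subsection{A sum rule}

\subsubsection{Bose and Fermi}

We first show that $|r|\le1$ for $k=k_1+ik_2$ with $k_1,k_2\ge0$.

For scalars Eq.~(\ref{scalar}) gives
\[
\frac{d}{dt}\left(a^D\,\im\bar\chi\dot\chi\right)=-2k_1k_2\,a^{D-2}|\chi|^2 .
\]
In the far past the bracket vanishes if $k_2>0$, and equals $-1/2$ if $k_2=0$. So it is never positive. This is the claim, because $|M\chi+i\dot\chi|^2-|M\chi-i\dot\chi|^2=-4M\,\im\bar\chi\dot\chi$.

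For fermions put $S_j=\psi^\dagger\sigma_j\psi$ and $Y=|\psi_1-\psi_2|^2$. Equation (\ref{dirac}) gives
\[
\frac{dS_3}{d\tau}=2k_1S_2,\qquad \frac{dY}{d\tau}=-2k_2Y+2MaS_2 ,
\]
and therefore
\[
\frac{d}{d\tau}\left(S_3-\frac{k_1Y}{Ma}\right)=\frac{k_1Y}{Ma}\,(2k_2+aH)\ge0 .
\]
The difference of the components satisfies
\[
\psi_1-\psi_2=-iM\int_{-\infty}^\tau e^{ik(\tau-\tau')}a\,(\psi_1+\psi_2)\,d\tau' .
\]
One integration by parts shows that it is $O(ae^{-ik\tau})$. The bracket thus vanishes in the far past, and $S_3=|\psi_1|^2-|\psi_2|^2\ge0$ at all times. In particular $n_k\le1/2$.

In both cases the denominator of $r$ cannot vanish, since the whole solution would vanish with it.

\subsubsection{From imaginary to real momentum}

As a function of $E=k^2$, the ratio $r$ is analytic and bounded by one in the upper half-plane. On the negative axis $k=i\kappa$. There $\chi$ is real up to a constant factor, and $\psi_2=\bar\psi_1$. So $|r|=1$, and we may write
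\[
r=-e^{2i\vartheta}\quad\mbox{(scalars)},\qquad r=-ie^{2i\vartheta}\quad\mbox{(fermions)} .
\]
The logarithm of the modulus of a bounded analytic function does not exceed the Poisson integral of its boundary values \cite{Garnett}. Thus
\[
-\ln|r(-\kappa^2+i\eta)|\ge\frac{\eta}{2\pi}\int_0^\infty\frac{G_t\,dE}{(E+\kappa^2)^2+\eta^2}.
\]
Divide by $\eta$ and let $\eta\to0$. By the Cauchy--Riemann equations the left side tends to $2\,\partial\vartheta/\partial E$. In the variables $x=\ln(k/M)$ and $y=\ln(\kappa/M)$ the result is
\begin{equation}
\int w(x-y)\,G_t(x)\,dx\le-2\pi\,\frac{\partial\vartheta}{\partial y},\qquad
w(x)=\frac1{2\cosh^2x}.
\label{sumrule}
\end{equation}
The kernel $w$ is even and has unit integral.

Inequalities of this kind go back to Bode and Fano \cite{Fano}, and the right side is a Wigner time delay \cite{Wigner}. Their use here is that an exponentially small amplitude is controlled by a large real phase. Such a phase is easy to estimate.

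\subsection{Arbitrary expansion}

Define
\begin{equation}
F(y)=2\pi M\int_0^1\frac{u\,du}{\sqrt{1-u^2}\;H(e^y/u)},\qquad
\Lambda(y)=\frac{2D}3+\frac{\sqrt2\,D^2}{M}\int_{e^y}^\infty\frac{H\,da}{a},
\label{FL}
\end{equation}
where $H$ is regarded as a function of $a$. Both are finite by (iii). The function $F$ is an average of $2\pi M/H$ over the expansion after $a=e^y$.

Let $g(y)$ be any smooth probability density of compact support, and put $g'_-=\max(-g',0)$. Under (i)--(iii), for every $M>0$,
\begin{equation}
\N\ge\varsigma\,\frac{M^3}{2\pi^2}\,
\exp\int\Big[g\,(3y-F-\ln g)-(\pi^2+2\pi\Lambda)\,g'_-\Big]dy ,
\label{bound}
\end{equation}
with $\varsigma=1$ for scalars and $\varsigma=1/2$ for fermions. The proof has two steps.

\subsubsection{Counting oscillations}

At $k=i\kappa$ put $u=\kappa/Ma$. There is a real turning point at $u=1$, and we claim that $0<\vartheta<\pi/2$ on arrival at it.

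For scalars $\tan\vartheta=M\chi/\dot\chi$. Both $\chi$ and $\dot\chi$ start positive, and Eq.~(\ref{scalar}) keeps them so while $u>1$. For fermions $\vartheta$ starts at $\pi/4$ and obeys
\[
\dot\vartheta=M\left[(1+u)\cos^2\vartheta+(1-u)\sin^2\vartheta\right].
\]
This is positive at $\vartheta=0$. For $u\ge1$ it is at most $M(1+u)\cos^2\vartheta$, so $\pi/2$ is not reached.

After the turning point we use a Pr\"ufer angle \cite{Prufer}. Define $\theta$ in the same quadrant as $\vartheta$ by $\tan\theta=\gamma\tan\vartheta$, where $\gamma=\sqrt{1-u^2}$ for scalars and $\gamma=\sqrt{(1-u)/(1+u)}$ for fermions. Let $s=\int M\sqrt{1-u^2}\,dt$, counted from the turning point. Differentiation gives, for all species,
\begin{equation}
\frac{d\theta}{ds}=1+b\sin2\theta,\qquad \theta(0)=0,\qquad
b=\frac{H}{2M}\,\frac{f}{(1-u^2)^{3/2}} .
\label{prufer}
\end{equation}
Here $f=1$, $3-2u^2$ and $u$ for conformal scalars, minimal scalars and fermions respectively. By (i), $b$ \emph{decreases} from $\infty$ to $0$ in all three cases. This is the only place where the null energy condition is needed for the phase.

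We now show that
\begin{equation}
-\Lambda(y)\le\theta-s\le\pi/2 .
\label{phase}
\end{equation}
Equation (\ref{prufer}) implies $\theta\ge0$ and
\[
d(\theta-s)=b\,d(\sin^2\theta)-b^2\sin^22\theta\,ds .
\]
The upper bound is trivial until $\theta$ first reaches $\pi/2$. From there on, drop the last term, write $d(\sin^2\theta)=-d(\cos^2\theta)$ and integrate by parts. Both resulting terms are non-positive, because $b>0$ and $db\le0$.

For the lower bound let $b=1$ at $s=s_1$, where $\theta=\theta_1$. Before $s_1$ we have $\theta-s\ge-s_1$. After it, integration by parts gives
\[
\theta-s\ge\theta_1-s_1-\sin^2\theta_1-\int_{s_1}^sb^2ds .
\]
Since $\theta_1\ge\sin^2\theta_1$, in both cases $s-\theta\le\int\min(1,b^2)\,ds$.

To bound this integral put $v=\sqrt{1-u^2}$. Then $b\le\bar b\equiv DH/2Mv^3$ and $ds=(Mv/H)\,d\ln a$. The range $v^2\ge1/2$ contributes at most the second term of $\Lambda$. In the remaining range $d\ln a\le2v\,dv$. Let $\bar b=1$ at $v=v_1$, where $H=H_1$. As $H$ does not increase, this range contributes at most
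\[
2\int_0^{v_1}\frac{Mv^2}{H_1}\,dv+2\int_{v_1}^\infty\frac{D^2H_1}{4Mv^4}\,dv=\frac{2D}{3}.
\]
This proves Eq.~(\ref{phase}).

\subsubsection{Counting particles}

Let $\rho=w*g$ be the convolution. Multiply Eq.~(\ref{sumrule}) by $g$ and integrate by parts:
\[
\int\rho\,G_t\,dx\le2\pi\int g'\vartheta\,dy .
\]
As $t\to\infty$ we have $\gamma\to1$, so $\vartheta-\theta\to0$ uniformly on the support of $g$. Write $\theta=s+(\theta-s)$. The first part gives $-2\pi\int g\,\partial_ys\,dy$, and
\[
-2\pi\,\partial_ys=2\pi M\int\frac{u^2\,dt}{\sqrt{1-u^2}}
\]
increases to $F(y)$. For the second part use Eq.~(\ref{phase}), noting that the positive and negative parts of $g'$ have equal integrals. Since $G_t\ge0$, Fatou's lemma applies and
\begin{equation}
\int\rho\,G\,dx\le\int\Big[gF+(\pi^2+2\pi\Lambda)\,g'_-\Big]dy .
\label{Gbound}
\end{equation}

Next, $2\pi^2\N/M^3=\int e^{3x}n_k\,dx$ and $\ln n_k=-G+\ln(1\pm n_k)$. Jensen's inequality with the weight $\rho$ gives
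\begin{equation}
\ln\frac{2\pi^2\N}{M^3}\ge\int\rho\,\big[3x-G-\ln\rho+\ln(1\pm n_k)\big]\,dx .
\label{jensen}
\end{equation}
Convolution with $w$ preserves the mean and does not decrease the entropy $-\int g\ln g$. Also $1\pm n_k\ge\varsigma$. Inserting Eq.~(\ref{Gbound}) we obtain Eq.~(\ref{bound}).

One consequence is immediate. Keep $g$ fixed, let $M\to\infty$, and then translate $g$ to $y\to-\infty$. This gives
\begin{equation}
\liminf_{M\to\infty}\frac{\ln\N}{M}\ge-\frac{2\pi}{\sup H}.
\label{exponent}
\end{equation}
A law $e^{-2\pi M/H_e}$ therefore fails at large $M$ whenever $H$ was once larger than $H_e$. If $H$ is unbounded in the past, no exponential law can hold.

\subsection{Slow roll}
\label{sec:slow}

Put $N=-\ln a$ and $h(N)=1/H$. We call a history slow roll if, in addition to (i)--(iii),
\begin{equation}
h''(N)=(1+o(1))\,q(q+1)B\,N^{-q-2},\qquad N\to\infty,
\label{class}
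\end{equation}
for some $q,B>0$. Then $h-h_\infty\simeq BN^{-q}$ with $h_\infty\ge0$. Let us derive Eq.~(\ref{floor}) for this class.

The function $\Phi(N)=3N+2\pi Mh(N)$ is convex at large $N$. Its minimum $\Phi_*$ lies at $N_*$, with
\[
N_*\simeq\left(\frac{2\pi qBM}{3}\right)^{1/(q+1)},\qquad
\Delta^{-2}\equiv\Phi''(N_*)\simeq\frac{3(q+1)}{N_*}.
\]
Laplace's method gives
\begin{equation}
\N_0\simeq\frac{4M^3}{\pi^2e^3}\,\sqrt{2\pi}\,\Delta\,e^{-\Phi_*},\qquad
\Phi_*=2\pi Mh_\infty+\left(3+\frac3q+o(1)\right)N_* .
\label{laplace}
\end{equation}

The weight $u\,du/\sqrt{1-u^2}$ in $F$ has unit mass, and the mean of $-\ln u$ is
\[
\bar x=1-\ln2 .
\]
Expand $h$ about this mean. For $-y$ close to $N_*$ the quadratic remainder contributes $O(MN_*^{-q-2})=O(1/N_*)$. The range $u<e^{y/2}$, which contains all of the late history, contributes $O(Me^{y/4})$ by (iii). Hence
\[
3y-F(y)=-\Phi(N)-3\bar x+o(1),\qquad N=-y-\bar x .
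\]

Choose $g=g_0(z)/\Delta$ with $z=(N-N_*)/\Delta$ and a fixed density $g_0$. On its support $\Lambda=O(1+N_*^{q+1}/M)=O(1)$. The last term in Eq.~(\ref{bound}) is then $O(1/\Delta)$ and vanishes in the limit. The exponent becomes
\[
-\Phi_*-3\bar x+\ln\Delta-\int g_0\left(\frac{z^2}2+\ln g_0\right)dz+o(1).
\]
As $g_0$ approaches the Gaussian, the last integral together with its sign tends to $\ln\sqrt{2\pi}$. Since $e^{-3\bar x}=8/e^3$, this is Eq.~(\ref{floor}) for scalars.

For fermions we must remove $\varsigma$. In Eq.~(\ref{jensen}) $\ln(1-n_k)\ge-2n_k$, so it is enough to show that $\int\rho\,n_k\,dx\to0$. We may assume $\N\le2\N_0$, as otherwise there is nothing to prove. Put $x_0=-N_*(1+1/2q)$. The weight of $\rho$ at $x<x_0$ tends to zero. At $x>x_0$ we use $\rho\le1/2$ and
\[
\int_{x_0}^\infty n_k\,dx\le e^{-3x_0}\,\frac{2\pi^2\N}{M^3}\le C\Delta\,e^{-3x_0-\Phi_*}\to0 .
\]
This completes the proof of Eq.~(\ref{floor}).

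The usual slow roll trajectories give two examples.
\begin{itemize}
\item For $V\propto\phi^p$ one has $h_\infty=0$ and $q=p/4$. The suppression is at most $\exp(-{\rm const}\cdot M^{4/(4+p)})$.
\item For $\alpha$-attractors \cite{KLR}, including the Starobinsky model, $H\simeq H_\infty(1-3\alpha/4N)$ and $q=1$. Whatever the reheating,
\[
\ln\N\ge-\frac{2\pi M}{H_\infty}-(3+o(1))\sqrt{\frac{2\pi\alpha M}{H_\infty}} .
\]
\end{itemize}

\subsection{Chaotic inflation}

It remains to prove Eq.~(\ref{law}). We set $m=1$ and $8\pi G_{\rm N}=1$. A mode is labelled by the value $H_k$ of the Hubble rate at the time $t_k$ when $k=Ma$. There are three groups of modes: late ones with $H_k<\delta H_*$, where $\delta$ is a small constant, dominant ones with $\delta H_*\le H_k\le2H_*$, and early ones with $H_k>2H_*$. After two preparatory steps we treat them in this order.

\subsubsection{The background}

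The equations are
\[
\ddot\phi+3H\dot\phi+\phi=0,\qquad \dot H=-\dot\phi^2/2,\qquad 6H^2=\dot\phi^2+\phi^2 .
\]
The inflationary separatrix exists for all $t$. It has $\phi\to\infty$ and $\dot\phi\to-\sqrt{2/3}$ as $t\to-\infty$, while $H\simeq2/3t$ and $a\propto t^{2/3}$ as $t\to\infty$ \cite{BGKZ,AU}.

The variable $\zeta=-3H\dot\phi/\phi$ tends to $1$ in the past and satisfies
\begin{equation}
\dot\zeta=3H(1-\zeta)+\frac{\zeta^2}{3H}\left[1-\frac{\zeta}{1+\zeta^2/9H^2}\right],\qquad
\dot H=-\frac{\zeta^2/3}{1+\zeta^2/9H^2}.
\label{zeta}
\end{equation}
Integrating the first equation from $-\infty$ gives $\zeta-1=O(H^{-2})$. Repeating the step gives $\zeta-1=O(H^{-4})$. Hence
\[
\frac{d\ln a}{dH}=-3H-\frac1{3H}+O(H^{-3}),\qquad a\simeq A\,H^{-1/3}e^{-3H^2/2}.
\]
Also $\ddot H=O(H^{-3})$, so Eq.~(\ref{class}) holds with $q=1/2$.

The integral in $\N_0$ is asymptotic to $3A^3\int e^{-9H^2/2-2\pi M/H}dH$. At the saddle (\ref{Hstar}) the exponent is $-27H_*^2/2$ and its second derivative is $-27$. So the right side of Eq.~(\ref{law}) is asymptotic to $\N_0$, and we have to show that $\N\simeq\N_0$.

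We need the solution at complex times. Let $t_0$ be real, $H_0=H(t_0)$ and $\bar H=\max(H_0,H_0^{3/4})$. The solution is analytic in the disc $|t-t_0|\le c\max(1,-\ln H_0)$, and there
\begin{equation}
|H|\le C\bar H,\qquad |\dot H|\le C\min(1,H_0^{3/2}) .
\label{disc}
\end{equation}
On a compact range of $t_0$ this is the local existence theorem. For small $H_0$ note that $X=(\phi,\dot\phi,H)$ obeys $|\dot X|\le L|X|$, with a constant $L$, while $|X|\le1$. Thus $|X|\le CH_0^{3/4}$ within the radius $(4L)^{-1}\ln(1/H_0)$.

For large $H_0$ integrate Eq.~(\ref{zeta}) along vertical segments of unit length. While $|\zeta-1|\le1/2$ we have $|\dot H|<1$, so $|\im H|<1$. The integrating factor $\exp(3\int H\,dt)$ then has modulus between $e^{-3}$ and $e^3$. This gives $\zeta-1=O(1/H_0)$, so the assumed inequality is never violated. We also obtain
\begin{equation}
\dot H=-\frac13+O(1/H_0),\qquad|\im t|\le1 .
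\label{Hdot}
\end{equation}

Finally, by Eq.~(\ref{disc}), $\ln a$ changes by less than $1/10$ in the \emph{small disc} of radius $\ell(t_0)=c\ln(1+1/H_0)$.

\subsubsection{Adiabatic evolution}

From now on $k$ is real, $u=k/Ma$ and $s=\int\omega\,dt$. In the basis of instantaneous modes, Eqs.~(\ref{scalar}) and (\ref{dirac}) become
\begin{equation}
\frac{d\alpha}{ds}=\pm\lambda\beta e^{2is},\qquad
\frac{d\beta}{ds}=\lambda\alpha e^{-2is},\qquad
\lambda=\frac H{2M}\,\frac{\tilde f}{(1+u^2)^{3/2}} .
\label{ab}
\end{equation}
Here $\tilde f=1$, $3+2u^2$ and $u$, in the same order of species as before. Initially $\alpha=1$ and $\beta=0$, and finally $n_k=|\beta|^2$.

Take an interval of a horizontal line in the $s$-plane, and absorb the constant factor $e^{2\im s}$ into $\beta$. Suppose that $|\lambda|\le1/2$ on it, and put
\[
J_1=\sup|\lambda|+\int\left|\frac{d\lambda}{ds}\right|ds,\qquad J_2=\int|\lambda|^2ds .
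\]
The transfer matrix over the interval is
\begin{equation}
{\rm diag}\left(e^{i\Theta},e^{-i\Theta}\right)+O(J_1),\qquad \Theta=\pm\frac12\int\lambda^2ds ,
\label{transfer}
\end{equation}
with a constant which depends only on upper bounds for $J_1$ and $J_2$. Indeed, the combinations $\alpha\pm\frac i2\lambda\beta e^{2is}$ and $\beta-\frac i2\lambda\alpha e^{-2is}$ obey a system with diagonal entries $\pm\frac i2\lambda^2$ and $\mp\frac i2\lambda^2$. Its remainder is $O(|d\lambda/ds|+|\lambda|^3)$, and Gronwall's inequality gives Eq.~(\ref{transfer}). No analyticity is used here, so this also proves that $n_k$ exists under (i)--(iii).

Suppose that $t(s)$ lies in the disc (\ref{disc}) around the real time $t_0=t(\re s)$, and that $|u|$ and $|\omega|$ are comparable to their values at $t_0$. Then
\[
|\lambda|\le\frac{C\bar H}{|\omega|},\qquad
\left|\frac{d\lambda}{ds}\right|\le C\,\frac{|\dot H|+\bar H^2\min(1,|u|)}{|\omega|^2}.
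\]
Use $\omega\ge k/a$ before $t_k$ and $\omega\ge M$ after it, and note that $\bar H^2$ is integrable at late times. On any part of the line where these estimates hold,
\begin{equation}
J_1\le C\,\frac{1+H_k}{M},\qquad J_2\le C\,\frac{(1+H_k)^3}{M}.
\label{J}
\end{equation}
Thus $J_1\to0$ and $J_2=O(1)$ for $H_k\le2H_*$.

In the strips used below $\lambda\to0$ uniformly as $\re s\to\pm\infty$. The initial and final values of $\alpha$ and $\beta$ can therefore be read off on any horizontal line in the strip.

\subsubsection{Late modes}

The solution of $dt/ds=1/\omega$ stays in the small disc around $t_0$ as long as $|s-s(t_0)|\le c\,\omega(t_0)\ell(t_0)$. For $t_0>t_k$ we have $\omega\ell\ge M\ell(t_k)$. For $t_0<t_k$ the same holds up to a constant, because $\omega\ge k/a$ and $\ell/a$ is comparable to a decreasing function. We may thus move to the line $\im s=-cM\ell(t_k)$. Equations (\ref{transfer}) and (\ref{J}) bound the rescaled $\beta$ on this line, and
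\[
n_k\le C\,(1+1/H_k)^{-cM}.
\]
The integral $\int a^2(1+1/H)^{-3}da$ converges. Hence the late modes contribute at most $CM^3\exp(-cM/\delta H_*)$. Since $M/H_*=9H_*^2/2\pi$, this is $o(\N_0)$ once $\delta$ is fixed small enough.

\subsubsection{Dominant modes}

We follow the turning point method of Pokrovskii and Khalatnikov \cite{PK} and of Davis and Pechukas \cite{DP}. The background seen by the mode now depends on $M$, so uniformity has to be checked.

Put $\mu=M/H_k$, which is of order $M^{2/3}$, and $\xi=-\ln u$. On bounded sets of complex $\xi$, Eq.~(\ref{Hdot}) gives
\[
\frac MH=\mu+\nu\xi+o(1),\qquad \nu=\frac{M}{3H_k^3}=O(1),\qquad
s=\int_0^\xi\frac MH\sqrt{1+e^{-2\xi}}\,d\xi .
\]
The frequency vanishes at $\xi_c=-i\pi/2$. Let $s_c=s(\xi_c)$, $\Sigma=-\im s_c$ and $z=s-s_c$. Expanding the root in powers of $e^{-2i\eta}$ one finds
\[
\int_{-\pi/2}^{\pi/2}\sqrt{1+e^{-2i\eta}}\,d\eta=\pi,\qquad
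\int_{-\pi/2}^{\pi/2}i\eta\sqrt{1+e^{-2i\eta}}\,d\eta=\pi\bar x .
\]
Therefore
\begin{equation}
4\Sigma=2\pi(\mu+\nu\bar x)+o(1)=\frac{2\pi M}{H}\bigg|_{k=2Ma/e}+o(1).
\label{Sigma}
\end{equation}

We next show that $\lambda$ is analytic for $-\Sigma<\im s\le0$. As $M\to\infty$, the map $s/\mu$ converges to $s_0=\int_0^\xi\sqrt{1+e^{-2\xi}}\,d\xi$. In the strip $|\im\xi|<\pi/2$ the derivative of $s_0$ has positive real part, so $s_0$ is one-to-one. The lower edge of the strip goes into two rays from $s_0(\xi_c)$, one pointing right and one pointing down. The image thus contains the strip $|\im s_0|<\pi/2$.

Fix a large $K$ and consider the rectangle $|\re z|\le K\mu$, $0<\im z\le\Sigma$. In the limit its preimage has compact closure, which contains no zero of $\omega$ other than $\xi_c$. Near $\xi_c$ the function $(z/\mu)^{2/3}$ is a conformal coordinate, and elsewhere $s/\mu$ is one. These properties are stable under uniform convergence, so they hold for large $M$.

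The form $\lambda\,ds$ equals $\frac12\,d\ln(a^D\omega)$ for scalars and $d\xi/(4\cosh\xi)$ for fermions. It has a simple pole at $\xi_c$, with residue $1/4$ or $i/4$. So in the rectangle
\begin{equation}
\lambda=\frac{\lambda_0}{z}+O\left(\mu^{-2/3}|z|^{-1/3}\right),\qquad
\left|\frac{d\lambda}{dz}\right|\le\frac{C}{|z|^2},
\label{local}
\end{equation}
with $\lambda_0=1/6$ for scalars and $\lambda_0=i/6$ for fermions.

To the left of the rectangle, $\omega\ell\ge ck/aH>C\mu$ with $C$ as large as we wish if $K$ is large. The small discs then reach down to $\im s=-\Sigma$. To the right, use discs of radius $3/H_k$ in $t$. In them $|u|$ changes by a bounded factor and stays small, so $\omega$ is close to $M$. They cover $|\im s|\le2\mu$, and $2\mu>\Sigma$. The estimates leading to Eq.~(\ref{J}) hold on both sides.

Now solve Eq.~(\ref{ab}) along the line $\im z=1$, with $\beta=e^{-2is_c}\tilde\beta$. Fix a large $R$. On the half-lines $|\re z|\ge R$, Eqs.~(\ref{J}) and (\ref{local}) give $J_1=O(1/R)+o(1)$ and $J_2=O(1)$.

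On each half-line also $\im\Theta=O(1/R)$. To see this, deform the contour to the real $s$ axis, where $\lambda$ is real. Only a vertical segment contributes to $\im\Theta$, and on it $|\lambda|\le C/|z|$. So the half-lines contribute pure phases, up to $O(1/R)+o(1)$.

On the middle segment $\lambda\to\lambda_0/z$ uniformly. Let $M\to\infty$ and then $R\to\infty$. We find that $|\tilde\beta(\infty)|$ tends to its value for $\lambda=\lambda_0/z$ on the whole line.

The fermionic problem turns into the bosonic one under $\tilde\beta\to i\tilde\beta$. For the latter, $z^{-1/6}(\alpha e^{-iz}+\tilde\beta e^{iz})$ solves $y''+y'/3z+y=0$. The solution with no $e^{iz}$ wave at $\arg z=\pi$ is proportional to $z^{1/3}H^{(1)}_{1/3}(ze^{-i\pi})$. The Hankel functions satisfy
\[
H^{(1)}_{1/3}(ze^{-i\pi})=2\cos(\pi/3)\,H^{(1)}_{1/3}(z)+e^{-i\pi/3}H^{(2)}_{1/3}(z),
\]
and so $|\tilde\beta(\infty)|=2\cos(\pi/3)=1$.

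Hence $n_k=(1+o(1))\,e^{-4\Sigma}$, uniformly over the dominant modes. Use Eq.~(\ref{Sigma}) and substitute $k=2Ma/e$ in $\N$. The range contains the saddle, so these modes contribute $(1+o(1))\,\N_0$.

\subsubsection{Early modes}

Let $H=2H_*$ at $t=t_1$, where $a=a_1$. The early modes have $k<Ma_1$. After $t_1$ they have $J_1,J_2=O(1)$ on the real axis, so $|\beta|^2+1/2$ changes by a bounded factor. We show that at $t_1$
\begin{equation}
\int_0^{Ma_1}k^2|\beta|^2dk\le CM^5a_1^3 .
\label{early}
\end{equation}
This is enough, since $a_1^3\le Ce^{-18H_*^2}$, while $\N_0$ contains $e^{-27H_*^2/2}$.

For fermions Eq.~(\ref{early}) follows from Pauli blocking. For scalars $|\beta|^2+1/2=a^D\omega W/2$, where $W=|\chi|^2+|\dot\chi|^2/\omega^2$. This quantity does not increase, because
\[
\dot W=-2\,\frac{|\dot\chi|^2}{\omega^2}\left(DH+\frac{\dot\omega}{\omega}\right),\qquad \frac{\dot\omega}{\omega}\ge-H .
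\]
For conformal coupling $W\le1/k$, and Eq.~(\ref{early}) follows.

Minimal coupling needs more care. Until $aH=k/3$, Eq.~(\ref{transfer}) applies with $J_1,J_2=O(1)$. From then until horizon exit, $k=aH$, we have $\int|\lambda|\,ds=O(1)$. Thus $\beta=O(1)$ up to the exit, which disposes of the modes leaving after $t_1$. For the others $W\le CH_\times^2/k^3$ at the exit, where $H=H_\times$. Modes with $H_\times\le M$ span a range $O(M^2)$ of $\ln k$, so they contribute $O(M^5a_1^3)$.

If $H_\times>M$, follow the mode from the exit until $H=M$. On this interval $M^2\le\omega^2\le2H^2$ and $|\dot H|\le1/2$. For a real solution $P=-\dot\chi/\chi$ obeys
\[
\dot P=P^2-3HP+\omega^2 .
\]
The region $M^2/4H\le P\le3H/2$ is invariant, since $\dot P\ge M^2/4$ on its lower edge and $\dot P\le-H^2/4$ on its upper edge. The two solutions which start with $\chi=1$ and with $P=H/2$ or $P=H$ therefore decrease at least by the factor
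\[
\exp\left(-\int\frac{M^2dt}{4H}\right)\le\left(\frac{M}{H_\times}\right)^{M^2/2}.
\]
The vacuum mode is a combination of these two with coefficients $O(H_\times k^{-3/2})$. So $W\le CH_\times^2k^{-3}(M/H_\times)^{M^2}$ at $H=M$ and afterwards. With $|d\ln k|\simeq3H_\times dH_\times$ the integral converges and is again within the bound (\ref{early}). This completes the proof of Eq.~(\ref{law}).

\section{Conclusions}

Later expansion cannot undo the creation which took place during inflation. Under the null energy condition the abundance has the floor (\ref{bound}), and for heavy particles in slow roll models the floor is $\N_0$. Chaotic inflation reaches it. In that model the heavy relics come from about $1.2\,(M/m)^{2/3}$ e-folds before the end of inflation, and their number is a stretched exponential of the mass, the same for all three species.

These statements concern free fields on a homogeneous background, with inflation continued indefinitely into the past. Equality has been proved only for the quadratic potential, which is excluded by CMB data and serves here to show that the floor is exact. For plateau models only the lower bound is claimed, and creation after inflation can exceed it by a large factor \cite{RVX}. The $o(1)$ term in Eq.~(\ref{law}) has not been quantified, so the mass at which this law takes over is left open. At a given finite mass the statement to use is Eq.~(\ref{bound}).

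\end{document}
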